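\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\la}{\lessapprox}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title[Smoothed scattering with infinite energy]{Almost sure smoothed scattering for cubic NLS with a remainder of infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure global existence and scattering for the defocusing cubic NLS on $\R^n$ with large random Hermite data of regularity $s>-\frac37,-\frac9{10},-\frac43$ for $n=2,3,4$. The nonlinear part of the solution has every regularity $\sigma\le1$ below $3s+n$. This exponent is optimal, so the nonlinear part leaves the energy space when $s<-\frac{n-1}3$. For $n=4$ we obtain, up to the endpoint, the whole range in which scattering holds in $L^2$.
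\end{abstract}
\maketitle

\section{Introduction and main result}

We study the long-time behavior of solutions to
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^2u,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R^n,\quad n=2,3,4.
\end{equation}
Scattering is known for all data in $L^2(\R^2)$ \cite{Do}, in $H^s(\R^3)$ with $s>\frac12$ \cite{SZ}, and in $\dot H^1(\R^4)$ \cite{RV}. Since \cite{Bo}, random data have been used to go below deterministic thresholds. Almost sure scattering results for various randomizations can be found in \cite{BTT,De,DLM,SSW}.

We use the randomization of Poiret, Robert and Thomann \cite{PRT}. The closest earlier result is due to Burq, Koch, Tzvetkov and Visciglia \cite{BKTV}. They prove almost sure scattering, with a nonlinear part in the harmonic energy space, for $s>0$, $s\ge-\frac14$ and $s\ge-\frac12$ in dimensions $2$, $3$ and $4$. Our aim is to lower these exponents beyond the point where such a structure is possible.

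\subsection{The randomization procedure and main result}
Let $H=-\Delta+|x|^2$ and $\|u\|_{\HH^s}=\|H^{s/2}u\|_{L^2}$. Let $(\varphi_k)$ be any orthonormal basis with $H\varphi_k=\lambda_k\varphi_k$. Let $g_k$ be real i.i.d.\ random variables with $\EE e^{yg_k}\le e^{Cy^2}$ for all $y\in\R$. For $\gamma=\sum c_k\varphi_k$ we denote by $\mu_\gamma$ the law of $u_0=\sum c_kg_k\varphi_k$. We consider two classes:
\begin{itemize}
\item $\gamma\in\mathcal A^s$ if $\gamma\in\HH^s$ and $|c_k|^2$ is at most a constant times the mean of the $|c_m|^2$ with $\lambda_m=\lambda_k$;
\item $\gamma\in\mathcal B^s$ if $|c_k|\lesssim\lambda_k^{-(s+n)/2}$.
\end{itemize}
The first class is the one in \cite{BKTV}. The second contains every $\gamma\in\HH^s$ satisfying the dyadic version of the same condition, also introduced in \cite{PRT}. It includes the Gaussian measures with $c_k=\lambda_k^{-(s+n)/2}$, whose samples belong to $\HH^{s'}$ exactly when $s'<s$.

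\begin{theorem}\label{main}
Let $n\in\{2,3,4\}$. Assume either that $\gamma\in\mathcal B^s$ with
\[
s>-\tfrac37\ \text{ if }n=2,\qquad s>-\tfrac9{10}\ \text{ if }n=3,\qquad s>-\tfrac43\ \text{ if }n=4,
\]
or that $\gamma\in\mathcal A^s$ with $s>1-\frac n2$. Then for $\mu_\gamma$-almost every $u_0$, \eqref{NLS} has a unique global solution such that
\begin{equation}\label{class}
u-e^{it\Delta}u_0\ \text{ is continuous with values in }L^2\cap L^4.
\end{equation}
For every $\sigma\in[0,1]$ with $\sigma<3s+n$ we have
\[
u(t)=e^{it\Delta}(u_0+R(t)),\qquad R\in\mathcal C(\R;\HH^\sigma),
\]
and there are $r_0^\pm\in\HH^\sigma$ such that $\|R(t)-r_0^\pm\|_{\HH^\sigma}=O(|t|^{-\nu})$ as $t\to\pm\infty$, provided
\begin{equation}\label{rates}
\begin{cases}\nu<\min(1,s+1)&\text{if }n=2,\\ \nu\le\frac32\text{ and }\nu<s+\frac94&\text{if }n=3,\\ \nu\le2&\text{if }n=4.\end{cases}
\end{equation}
\end{theorem}

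The solutions are limits of the smooth solutions with spectrally truncated data. The exponent $3s+n$ cannot be raised.

\begin{theorem}\label{opt}
Let $|c_k|\sim\lambda_k^{-(s+n)/2}$ with $-\frac n2<s<-\frac n6$, let $\EE g_k^2>0$, and let $\sigma>3s+n$. Almost surely, for all $T>0$, every solution on $[0,T]$ in the class \eqref{class} has $R(T)\notin\HH^\sigma$. In particular there is no such solution if $s<-\frac n3$. In the range of Theorem \ref{main} we also have $r_0^\pm\notin\HH^\sigma$.
\end{theorem}

Thus Theorem \ref{main} goes past the threshold $s=-\frac{n-1}3$ for an $\HH^1$ remainder in all three dimensions, and its range is optimal for $n=4$ up to the endpoint. For $n=2,3$ we do not know what happens between $-\frac n3$ and our exponents. We also determine the exact rate of convergence, in a range containing that of \cite{BKTV}.

\begin{theorem}\label{rate}
Let $\gamma\in\mathcal A^s\cup\mathcal B^s$ with $s>0,-\frac12,-\frac79$ for $n=2,3,4$. Almost surely $|t|^{n-1}\|R(t)-r_0^\pm\|_{\HH^1}$ has a finite limit as $t\to\pm\infty$, which is positive unless $u_0=0$.
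\end{theorem}

\subsection{Lens transform and strategy of proof}
Put $F(u)=|u|^2u$, $F'(u)h=2|u|^2h+u^2\bar h$, $\LL=i\partial_t-H$ and $c(t)=\cos^{n-2}(2t)$. With $t=\frac12\tan2\tau$, the function $w(\tau,y)=\cos^{-n/2}(2\tau)u(t,y/\cos2\tau)e^{-it|y|^2}$ satisfies (see \cite{BKTV})
\begin{equation}\label{lens}
\LL w=cF(w),\qquad w(0)=u_0,\qquad e^{i\tau H}w(\tau)=e^{-it\Delta}u(t).
\end{equation}
We call the new time $t$ again. By symmetry we only consider $0\le t\le\frac\pi4$.

Let $\xi=e^{-itH}u_0$. In Section \ref{stoch} we correct the high frequencies of $\xi$ to an approximate solution $z$, one dyadic block at a time as in \cite{Br}. We then bound the energy $E$ of $v=w-z$, in the spirit of \cite{BT,SSW,BKTV}. The Gr\"onwall argument of \cite{BKTV} needs $\nabla\xi\in L^\infty$, which fails here.

We replace it by a counting argument. Up to acceptable errors, the frequencies $\lesssim N$ of $v$ can be reproduced by a fixed numerical scheme which is corrected only a small number of times. There are then few possible outputs, and a union bound shows that none of them correlates with the $N$-th block of $\xi$. The corrections are counted by adapting the mistake bound for the perceptron \cite{No}; tracking a solution through such corrections is also reminiscent of data assimilation \cite{AOT}. A second ingredient is a version, for a forced Schr\"odinger equation, of Serre's space-time estimate for gases \cite{Se}. The use of a Monge--Amp\`ere equation to build the multiplier comes from \cite{Se}.

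We set $\alpha=s+\frac n2$. In Theorems \ref{main} and \ref{rate} we may assume $\alpha\le2$. Let $D=(\nabla,x)$, so that $\|u\|_{\HH^1}=\|Du\|_2$. The letters $K,L,N,\Lambda$ denote dyadic numbers $\ge1$, and
\[
\Delta_N=1_{[N^2,4N^2)}(H),\qquad \xi_N=\Delta_N\xi,\qquad \omega_N=\langle x/N\rangle^{-5}.
\]
The parameter $\varepsilon>0$ is as small as we wish, and $A\la B$ means $A\le C_\varepsilon N^{C\varepsilon}B$ with $C$ independent of $\varepsilon$. We let $\|z\|_{(a)}$ be the infimum of the $C$ such that $z=\sum z_N$ with $|z_N|+N^{-1}|Dz_N|\le CN^{-a}\omega_N$ at all times.

We need some linear facts. The operators $\partial_j\pm x_j$ shift eigenvalues by $\mp2$. If $H\varphi=\lambda\varphi$, $\|\varphi\|_2=1$ and $X\ge1$, then by \cite{KoT} and \cite{BR}
\begin{equation}\label{eig}
\|\varphi\|_\infty\lesssim\lambda^{\frac{n-2}4},\qquad\|\varphi\|_4\lesssim1,\qquad\int_{|x|\le X}|\varphi|^2\lesssim X\lambda^{-\frac12}.
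\end{equation}
For $\chi\in C_c^\infty(\R)$ and any $m$, Mehler's formula at complex times gives the standard bounds
\begin{equation}\label{ker}
\begin{gathered}
|D_x^j\chi(H/N^2)(x,y)|\lesssim N^{n+j}\langle N(x-y)\rangle^{-m}\quad(j=0,1),\\
|\chi(H/N^2)1-\chi(0)|\lesssim\min(1,\jx^2N^{-2}).
\end{gathered}
\end{equation}
For $0\le\theta<\frac1q\le\frac12$ we have the smoothing estimate
\begin{equation}\label{smooth}
\|\jx^{-\theta}e^{-itH}f\|_{L^q([0,\pi];L^2)}\lesssim\|f\|_{\HH^{-\theta}}.
\end{equation}
For $q=2$ this follows from \eqref{eig} and orthogonality in time, and the other cases follow by interpolation with unitarity. Dualizing, commuting with $\partial_j\pm x_j$ and interpolating, we get
\begin{equation}\label{dual}
\Big\|\int_Ie^{itH}f\,dt\Big\|_{\HH^\sigma}\lesssim\|\jx^\theta f\|_{L^{q'}(I;\HH^{\sigma-\theta})},\qquad\theta\le\sigma\le1,\quad I\subset[0,\pi].
\end{equation}

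\section{Stochastic bounds}\label{stoch}

\begin{lemma}\label{lin}
Let $\gamma\in\mathcal A^s\cup\mathcal B^s$. There are random variables $C_N$ with $\|C_N\|_{L^p(\mathbb P)}\lesssim_{p,\varepsilon}N^\varepsilon$ for all $p<\infty$ and $\varepsilon>0$, such that $|D^j\xi_N|\le C_NN^{j-\alpha}\omega_N$ on $\R\times\R^n$ for $j\le2$. In particular $C_N\la1$ almost surely.
\end{lemma}

\begin{proof}
By \eqref{eig}, $\sum_{\lambda_k=\lambda}|\varphi_k(x)|^2\lesssim\lambda^{\frac n2-1}$, and $\lambda$ has multiplicity $\sim\lambda^{n-1}$. For both classes, Khinchin's inequality gives $\|\xi_N(t,x)\|_{L^p(\mathbb P)}\lesssim_p N^{-\alpha}$. Each application of $\partial_j$ or $x_j$ costs a factor $N$, and $\partial_t$ costs $N^2$. Now use the Sobolev embedding with $p$ large on boxes of duration $N^{-2}$ and side $N^{-1}$, and sum over the boxes.
\end{proof}

\begin{lemma}\label{poly}
Let $P$ be a homogeneous polynomial of degree at most $3$, and let $G$ be a standard Gaussian vector. Then $\|P(g)-\EE P(g)\|_{L^p(\mathbb P)}\lesssim_p(\EE|\nabla P(G)|^2)^{1/2}$.
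\end{lemma}

\begin{proof}
We treat degree $3$, the other degrees being simpler. Let $P=\sum a_{ijk}g_ig_jg_k$ with $a$ symmetric, and put $b_k=\sum_ia_{iik}$ and $m_j=\EE g_1^j$. Then $P-\EE P$ equals
\[
\sum_{\rm distinct}a_{ijk}g_ig_jg_k+3\sum_{i\ne k}a_{iik}(g_i^2-m_2)g_k+3m_2\sum b_kg_k+\sum a_{kkk}(g_k^3-m_3-3m_2g_k).
\]
Iterating Burkholder's inequality bounds its $L^p$ norm by $C_p(\|a\|_{\ell^2}+\|b\|_{\ell^2})$. On the other hand $\EE|\nabla P(G)|^2=18\|a\|_{\ell^2}^2+9\|b\|_{\ell^2}^2$.
\end{proof}

Given $z_N$ for $N\ge\Lambda$, we write $z_{<N}=\sum_{\Lambda\le K<N}z_K$, and similarly $z_{\le N}$, $\xi_{<N}$, etc. We put
\[
F_N=F(z_{\le N})-F(z_{<N}),\qquad\mathsf e_N=\LL z_N-cF_N.
\]

\begin{proposition}\label{approx}
Let $\gamma$ be as in Theorem \ref{main} and $\frac12<a<\min(\alpha,1)$. There are $\delta>0$ and, for each $\Lambda$ and $N\ge\Lambda$, random functions $z_N=\xi_N+Y_N\in C^\infty([0,\frac\pi4];\mathcal S)$ with the following properties. They depend only on the $g_k$ with $\lambda_k<4N^2$. We have $Y_N(0)=0$, and $Y_N=0$ if $\alpha>1$. Almost surely, for all large $\Lambda$ and all $N\ge\Lambda$,
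\begin{equation}\label{Y}
|Y_N|+N^{-1}|DY_N|\le N^{-2a}\omega_N,\qquad\|\mathsf e_N\|_{L^2\HH^1}\le N^{-\delta}.
\end{equation}
\end{proposition}

Lemma \ref{lin} and the first bound in \eqref{Y} imply
\begin{equation}\label{z}
|z_N|+N^{-1}|Dz_N|\la N^{-\alpha}\omega_N,\qquad|F_N|+N^{-1}|DF_N|\la N^{-\alpha}\jx^{-2\alpha}\omega_N.
\end{equation}
By interpolation, for $0\le\theta\le\sigma\le1$,
\begin{equation}\label{FN}
\|\jx^\theta F_N\|_{L^\infty\HH^{\sigma-\theta}}\la N^{\sigma-\theta-\alpha}+N^{\sigma+\frac n2-3\alpha}.
\end{equation}

\begin{proof}
If $\alpha>1$, use \eqref{FN} with $\sigma=1$ and $\theta=0$. So let $\alpha\le1$. Then $|c_k|\lesssim N^{-\alpha-n/2}$ in the block $N$, and $3\alpha>\frac n2$. Let $\EE_N$ denote expectation in the variables of this block. Put $\mathsf v_N=\EE|\xi_N|^2$, which does not depend on time, and $G_N=F(z_{<N}+\xi_N)-F(z_{<N})$. Define $Y_N=Y_N'+Y_N''$ recursively, with zero initial data, by
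\[
\LL Y_N'=c(G_N-\EE_NG_N),\qquad\LL Y_N''=2c\,\mathsf v_N\xi_{<N}.
\]
Then
\begin{equation}\label{err}
\mathsf e_N=-c\big[F(z_{\le N})-F(z_{<N}+\xi_N)\big]-c\big[2\mathsf v_NY_{<N}+\bar z_{<N}\EE\xi_N^2+\EE F(\xi_N)\big].
\end{equation}
Fix a large integer $m=m(\varepsilon)$. Suppose that \eqref{Y}, $C_K\le K^\varepsilon$ and $\|z_K\|_{L^\infty\HH^m}\le K^{m+2}$ hold for the blocks $\Lambda\le K<N$. We show that they hold for $N$ outside an event of conditional probability $O(N^{-1})$, if $\Lambda$ is large. The Borel--Cantelli lemma over the pairs $(\Lambda,N)$ then concludes.

\smallskip\noindent{\bf Step 1. Localization.}
We may assume $C_N\le N^\varepsilon$. The tame product estimate in $\HH^m\cap L^\infty$ bounds both forcing terms in $L^\infty\HH^m$ by $\la N^{m+2-\alpha}$. This gives the $\HH^m$ bound for $z_N$. It also shows that the blocks $L>N^{1+\varepsilon}$ and the region $|x|>N^{1+\varepsilon}$ are negligible, and that suprema can be taken over a grid of cardinality $N^C$. So bounds on all conditional moments at each $(t,x)$ give uniform bounds, with a loss $N^\varepsilon$.

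\smallskip\noindent{\bf Step 2. Pointwise bounds.}
Let $h(\tau)=e^{-i(\tau-t)H}\Delta_L\delta_x$, so that $\|h\|_2\lesssim L^{n/2}$. Apply Lemma \ref{poly} to each homogeneous part of $\int_0^tc\langle G_N,h\rangle d\tau$. Its gradient is bounded by terms
\[
N^{-\alpha-\frac n2}\Big\|\Delta_N\int_0^te^{i\tau H}(U\tilde h)\,d\tau\Big\|_2,\qquad\tilde h\in\{h,\bar h\},\quad|U|\lesssim|z_{<N}|^2+|\xi_N|^2.
\]
Here $\xi_N$ is built on Gaussians, so $\|\jx U\|_\infty$ has moments $\la1$. Using \eqref{smooth} and its dual, with $\theta$ close to $\frac12$, we get $|\Delta_LY_N'|\la N^{-\alpha-\frac{n+1}2}L^{\frac{n-1}2}$. Hence
\begin{equation}\label{Y1}
|Y_N'|+N^{-1}|DY_N'|\la N^{-1-\alpha}\omega_N.
\end{equation}
Let $Y_{K,L}$ be the contribution of $\xi_K$ to $\Delta_LY_N''$. It is linear in the $g_k$. By Bessel's inequality its pointwise variance is $\lesssim K^{-2\alpha-n}N^{-4\alpha}L^n$. Thus
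\begin{equation}\label{Y2}
|Y_{K,L}|+K^{-1}|DY_{K,L}|\la N^{-2\alpha}K^{-\alpha}\omega_K,\qquad L\le2K.
\end{equation}
If $L\ge4K$, then $Y_{K,L}=\sum_kc_kg_k\,b_t(H,\lambda_k)\Delta_L(\mathsf v_N\varphi_k)$, where $|b_t|\lesssim L^{-2}$ by integration by parts in time. Bessel's inequality in each of the $O(K^2)$ eigenspaces bounds the pointwise variance by $CK^{2-2\alpha-n}N^{-4\alpha}L^{n-4}$. Also $\EE\|Y_{K,L}\|_2^2\lesssim L^{-4}N^{-4\alpha}K^{n-2\alpha}$. Since $n\le4$,
\begin{equation}\label{Y3}
\|Y_{K,L}\|_{L^\infty_{t,x}}+\|Y_{K,L}\|_{L^2_{t,x}}\la N^{-2\alpha},\qquad L\ge4K.
\end{equation}
The first bound in \eqref{Y} follows.

\smallskip\noindent{\bf Step 3. The error.}
By \eqref{Y1}--\eqref{Y3}, the first bracket in \eqref{err} has $L^2\HH^1$ norm
\[
\la\|\jx^{-2\alpha}DY_N\|_{L^2_{t,x}}+N^{1-\alpha}\|\jx^{-\alpha}Y_N\|_{L^2_{t,x}}\la N^{1-2\alpha}+N^{\frac n2-3\alpha}.
\]
The function $\LL Y_K$ obeys the bound stated for $F_K$ in \eqref{z}. So $\|Y_{<N}\|_2+N^{-1}\|Y_{<N}\|_{\HH^1}\lesssim1$, and $\|\mathsf v_NY_{<N}\|_{\HH^1}\la N^{1-2\alpha}$.

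Next, $\EE\xi_N^2=\sum_\lambda e^{-2it\lambda}W_\lambda$ has $O(N^2)$ terms, with $|W_\lambda|+N^{-1}|DW_\lambda|\lesssim N^{-2-2\alpha}\omega_N$. Orthogonality in time gives $\|\bar z_{<N}\EE\xi_N^2\|_{L^2\HH^1}\la N^{\frac n2-3\alpha}$.

Finally, $|D\EE F(\xi_N)|^2\lesssim\sum|c_kD\varphi_k|^2\sum|c_k\varphi_k|^4$, with sums over the $O(N^{2n})$ indices of the block. By \eqref{eig}, $\|\EE F(\xi_N)\|_{\HH^1}\lesssim N^{1-3\alpha}$. All these exponents are negative.
\end{proof}

\section{Energy estimates}

Under the assumptions of Theorem \ref{main} we can fix $a$ with
\begin{equation}\label{a}
\max\Big(\frac{2n}{3n+1},\frac n{n+2}\Big)<a<\min(\alpha,1).
\end{equation}
The left side equals $\frac47,\frac35,\frac23$ for $n=2,3,4$. Let $w^{\bar N}\in C^\infty([0,\frac\pi4);\mathcal S)$ solve \eqref{lens} with datum $\sum_{1\le N\le\bar N}\Delta_Nu_0$. It exists by the $H^1$ theory (\cite{RV} if $n=4$) and persistence of regularity and decay.

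\begin{proposition}\label{energy}
Almost surely, for all large $\Lambda$,
\[
\sup_{\bar N\ge\Lambda}\|w^{\bar N}-z_{\le\bar N}\|^2_{L^\infty([0,\frac\pi4);\HH^1)}\le\Lambda^{n+2-2a}.
\]
\end{proposition}

The next two subsections are deterministic. In both, $T<\frac\pi4$ and $v\in C^\infty([0,T];\mathcal S)$ satisfies
\begin{equation}\label{v}
\LL v=cF(v)+f,\qquad\|v(t)\|_{\HH^1}^2+c(t)\|v(t)\|_4^4\le E.
\end{equation}

\subsection{A Morawetz estimate}

\begin{lemma}\label{mor}
Let $E=\Lambda^2M$, and assume $\|v\|^2_{L^\infty L^2}\le M$ and $\|f\|_{L^2_{t,x}}^2\le M$. Assume also $|vf|\le\frac c4|v|^4+b$, where $b\ge0$ and $\|b\|_{L^1_{t,x}}+\Lambda\|\nabla b\|_{L^1_{t,x}}\lesssim E$. Then
\[
\iint c|v|^{4+\frac2n}\lesssim\Lambda M^{1+\frac1n}.
\]
\end{lemma}

\begin{proof}
Let $\rho=|v|^2$, $j=2\Im\bar v\nabla v$, $\mathsf K=4\Re\nabla\bar v\otimes\nabla v$, $\mathsf s=2\Im\bar vf$ and $\mathsf p=c\rho^2+2\Re\bar vf$. Then
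\[
\rho_t+\dv j=\mathsf s,\qquad j_t+\dv(\mathsf K-\nabla^2\rho)+\nabla\mathsf p=4\Re\bar f\nabla v-4x\rho.
\]
Write $h^\sharp=\sum_{k\in\mathbb Z^n}h(\cdot+\Lambda k)$, $\varrho=\rho^\sharp+M\Lambda^{-n}$ and $J=j^\sharp$. Periodic functions are integrated over one period, and $G[y]=y\cdot Gy$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\mathsf K^\sharp\ge(J\otimes J+\nabla\varrho\otimes\nabla\varrho)/\varrho,\qquad\int\operatorname{tr}\mathsf K^\sharp\le4E,\qquad\int(\mathsf s^\sharp)^2/\varrho\le4\|f\|_2^2.
\end{equation}

Let $\kappa=\Lambda^{-2}$. At each time there is a unique smooth periodic $\phi$ with
\[
G:=I+\nabla^2\phi>0,\qquad\det G=\Lambda^nM^{-1}\varrho\,e^{\kappa\phi}.
\]
This is the Aubin--Yau theorem \cite{Au,Ya} on a flat complex torus; by uniqueness the solution does not depend on the imaginary variables. It is smooth in $t$ by the implicit function theorem. Periodicity and $G>0$ give $|\nabla\phi|\lesssim\Lambda$. Since $\int\det G=\Lambda^n$, it follows that $\mu:=e^{\kappa\phi}\sim1$. Put $m=\mu\varrho$ and $A=\mu/\kappa$. Then
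\[
\nabla A=\mu\nabla\phi,\qquad\nabla^2A=\mu(G+B),\qquad B=\kappa\nabla\phi\otimes\nabla\phi-I=O(1).
\]
The quantity $\mathcal M=\int J\cdot\nabla A$ is $O(E)$. With $E_1=E+\Lambda^2\|f(t)\|_2^2$, \eqref{CS} gives $\mathcal M'\ge I_1+I_2+I_3-CE_1$, where
\[
I_1=\int J\cdot\nabla A_t+\int\mu\frac{G[J]}\varrho,\quad I_2=-\int m\nabla^2\log\varrho:(G+B),\quad I_3=\int_{\R^n}\mathsf p\Delta A.
\]

The matrix $mG^{-1}$ is a constant multiple of the cofactor matrix of $G$, so it is divergence free and $m_t=\dv(mG^{-1}\nabla\phi_t)$. Hence $Q:=\int J\cdot\nabla A_t=\int(\varrho_t-\mathsf s^\sharp)\mu\phi_t$ satisfies
\[
-Q=\int\mu\big(\varrho G^{-1}[\nabla\phi_t]+\kappa\varrho\phi_t^2+\mathsf s^\sharp\phi_t\big).
\]
Add to this $2Q=2\int\mu J\cdot(\nabla\phi_t+\kappa\phi_t\nabla\phi)$, and complete the squares in $\nabla\phi_t$ and $\phi_t$. We find
\[
I_1\ge-\int\mu\frac{(2\kappa J\cdot\nabla\phi+\mathsf s^\sharp)^2}{4\kappa\varrho}\ge-CE_1.
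\]

In $I_2$ we write $\log\varrho=\log m-\kappa\phi$. Differentiating $\log\det G$ twice and integrating by parts gives, with $(G^{ij})=G^{-1}$,
\[
-\int m\nabla^2\log m:G=\int m\big(G^{ij}\partial_iG_{kl}\partial_jG_{kl}+G_{kl}\operatorname{tr}(G^{-1}\partial_kG\,G^{-1}\partial_lG)\big)\ge0.
\]
Since $|\dv B|\lesssim\kappa^{1/2}|\nabla^2\phi|$ and $\int|\nabla m|^2/m\lesssim E$, we also have
\[
-\int m\nabla^2\log m:B=\int\frac{B[\nabla m]}m+\int\nabla m\cdot\dv B\ge-CE-\kappa\int m|\nabla^2\phi|^2.
\]
Finally $\nabla^2\phi\ge-I$ gives $\kappa\int m\nabla^2\phi:(G+B)\ge\kappa\int m|\nabla^2\phi|^2-C\kappa M$. Thus $I_2\ge-CE$.

We have $I_3=\int(\mathsf p+2b)\Delta A+2\int\nabla b\cdot\nabla A$. Here $\mathsf p+2b\ge\frac c2\rho^2$ and $\operatorname{tr}G\ge n(\det G)^{1/n}\gtrsim\Lambda(\rho/M)^{1/n}$. Integrating in time yields $\Lambda M^{-1/n}\iint c\rho^{2+1/n}\lesssim E$.
\end{proof}

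\subsection{The counting argument}
A tilde over a function denotes either the function or its conjugate. We call $(v,T)$ \emph{admissible} if \eqref{v} holds, $\iint c|v|^{4+2/n}\le E$, and
\begin{equation}\label{f}
f=cF'(v)z+cF'(z)v-\mathsf e\quad\text{for some }z,\mathsf e\text{ with }\|z\|_{(a)}\le1,\ \|\mathsf e\|_{L^2\HH^1}\le1.
\end{equation}

\begin{proposition}\label{count}
Let $N$ be large and $1\le E\le N^6$. Let $\zeta(t,x)$ satisfy $|\zeta|\le\jx^{-a}$ and $|\nabla\zeta|\le N^{1-a}$. There is a finite set $\mathcal U\subset L^2$, depending only on $(N,E,\zeta)$ and measurably on $\zeta$, such that
\[
\log\#\mathcal U\la N^{n-2+2a}E,\qquad\max_{U\in\mathcal U}\|U\|_2\la NE^{\frac12},
\]
and such that for all admissible $(v,T)$ and all $\psi=e^{-itH}\psi_0$ with $\psi_0=\Delta_N\psi_0$,
\begin{multline}\label{key}
\Big|\int_0^Tc\langle F(v),H\psi\rangle\Big|+\Big|\int_0^T\!\!\int c\,\zeta\tilde v\,\nabla\bar v\cdot\nabla\tilde\psi\Big|\\
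\la\max_{U\in\mathcal U}|\langle\psi_0,U\rangle|+N^aE\|\psi\|_{L^\infty(\R\times\R^n)}.
\end{multline}
\end{proposition}

\begin{proof}
Put $V=c|v|^2$ and $\beta=\frac1{n+1}$. H\"older's inequality gives
\begin{equation}\label{hol}
\|\jx^\beta V\|_{L^2_{t,x}}^2\le\Big(\iint\jx^2|v|^2\Big)^\beta\Big(\iint c|v|^{4+\frac2n}\Big)^{1-\beta}\lesssim E.
\end{equation}
Since $a>\frac{2n}{3n+1}$, we can fix $\theta\in(\beta,\frac12)$ with $(1-a)(1+\theta-\beta)\le\theta$. Note that $|\LL v|+|f|\lesssim c|v|^3+|v|+|\mathsf e|$.

Let $t_j=jN^{-2}$ and $I_j=[t_j,t_{j+1})$. A time interval of length $2N^{-2}$ contributes $O(E\|\psi\|_\infty)$ to \eqref{key}. So we may assume $T=t_J$ with $t_{J+1}\le\frac\pi4$. Then $c\sim c(t_j)$ on each $I_j$.

Let $S=\chi(H/N^2)$, where $0\le\chi\le1$, $\chi=1$ on $[0,6]$ and $\chi=0$ on $[8,\infty)$. Let $\Pi=\sum_{L\le2N}\Delta_L$. We equip its range $\mathcal V$ with the product $(g,h)=\Re\langle g,Hh\rangle$ and the corresponding norm $\|\cdot\|$. To a sequence $(h_j)$ in $\mathcal V$ we associate the function $h(t)=e^{-itH}h_j$, $t\in I_j$. Put $u_j=e^{it_jH}Sv(t_j)$ and $K_N=N^n\langle Nx\rangle^{-10}$. By Duhamel's formula and \eqref{ker},
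\begin{equation}\label{duh}
|Sv-u|+N^{-1}|\nabla(Sv-u)|\lesssim\int_{I_j}K_N*|\LL v|\,dt\qquad\text{on }I_j.
\end{equation}
Multiply by $|Sv-u|$ and use $c^{1/4}\|Sv-u\|_4\lesssim E^{1/4}$. Together with $\|v-Sv\|_2\le E^{1/2}/N$, this gives
\begin{equation}\label{uv}
c\|u-v\|_2^2\lesssim N^{-2}E.
\end{equation}

\smallskip\noindent{\bf Step 1. The consistency error.}
Let $\mathsf r=c(SF(v)-F(u))$. A \emph{cell} is the product of some $I_j$ with a grid cube of side $N^{-1}$. We claim that there is a union $\Omega$ of $O(N^{n-2+2a}E)$ cells, contained in $|x|\le N^C$, such that
\begin{equation}\label{cons}
\|\mathsf r\|_{L^1(\Omega^c)}\lesssim N^{a-2}E.
\end{equation}
Let $\mathsf a^2=K_N*|v|^2$ and $\mathsf b^2=K_N*|\nabla v|^2$. Let $\Omega$ consist of the cells on which $\sup c\,\mathsf a^2>N^{2a}$. They lie in $|x|\le N^C$ because $\jx^2\mathsf a^2\lesssim N^nE$. The values of $\mathsf a(t)$ on a cube are comparable, and the local mass law gives
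\[
|\partial_t\mathsf a^2|\lesssim N^2\mathsf a^2+K_N*(|\nabla v|^2+|vf|).
\]
Hence on each cell of $\Omega$ the mean of $K_N*(c|v|^{4+2/n}+|\nabla v|^2+|vf|)$ is
\[
\gtrsim\min(N^{a(4+2/n)},N^{2+2a})\ge N^{4-2a}.
\]
The total integral of this function is $O(E)$, which bounds the number of cells.

We estimate the commutator as in \cite{CET}. With $p=Sv(x)$,
\begin{multline*}
SF(v)(x)-F(p)\\=\int S(x,y)\big[F(v(y))-F(p)-F'(p)(v(y)-p)\big]dy-2(S1-1)F(p).
\end{multline*}
The bracket is $O(|v(y)-p|^2(|v(y)|+|p|))$. By \eqref{ker} and the Sobolev--Poincar\'e inequality on the balls $B(x,2^k/N)$, which applies since $n\le4$,
\[
\Big(\int|S(x,y)||v(y)-p|^4dy\Big)^{\frac14}\lesssim N^{-1}(\mathsf b+\jx\mathsf a).
\]
Thus $|SF(v)-F(Sv)|\lesssim N^{-2}\mathsf a(\mathsf b^2+\jx^2\mathsf a^2)$, which is acceptable in \eqref{cons}. Off $\Omega$ we also have
\[
c|F(Sv)-F(u)|\lesssim N^ac^{\frac12}(\mathsf a(t)+\mathsf a(t_j))|Sv-u|.
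\]
This is acceptable by \eqref{duh}, H\"older's inequality and $\|\mathsf a\|_4\lesssim\|v\|_4$. The claim follows.

\smallskip\noindent{\bf Step 2. Two finite alphabets.}
For $h\in\mathcal V$ put
\[
\tn h=\max_{L\le2N}L^{1-\frac n2}\|e^{-itH}\Delta_Lh\|_{L^\infty(\R\times\R^n)}.
\]
Then $N^{-C}\|h\|\le\tn h\lesssim\|h\|$. Up to a factor $2$, the suprema can be taken over a grid of mesh $N^{-C}$ in $|t|\le\pi$, $|x|\le N^C$. So there is a symmetric subset $\mathcal D$ of the unit ball of $\mathcal V$ with $\#\mathcal D\le N^C$ and $\tn h\sim\max_{\phi\in\mathcal D}(h,\phi)$.

Next, the function $(t,x)\mapsto\Pi e^{itH}\delta_x$ has derivatives $\partial_t^k\partial_x^b$ of norm $O(N^{2k+|b|+3})$. Divide each side of each cell into about $N^\varepsilon$ parts, and replace this function on each piece by its Taylor polynomial of order $C/\varepsilon$. Since $\|\mathsf r\|_{L^1}\le N^C$, we can round the corresponding moments of $\mathsf r$ to a grid of polynomial size. We obtain vectors $s_j$ with
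\[
\Big\|s_j+i\Pi\int_{I_j}e^{itH}(1_\Omega\mathsf r)\,dt\Big\|\le N^{-10}.
\]
They are sums of elements of a set $\mathcal D'$, independent of $v$, with $\#\mathcal D'\le N^{C_\varepsilon}$. The total number of terms in all the $s_j$ is $\la N^{n-2+2a}E$.

\smallskip\noindent{\bf Step 3. The scheme.}
Let $\varkappa=N^{1-a-\frac n2}$. Define $\hat u_0=q_0$ and
\[
\hat u_{j+1}=\hat u_j-i\Pi\int_{I_j}e^{itH}cF(e^{-itH}\hat u_j)\,dt+s_j+q_{j+1}.
\]
Here $q_j=\varkappa(\phi_1+\dots+\phi_{k_j})$, where $k_j\ge0$ and $\phi_i\in\mathcal D$ are chosen at step $j$ to minimize $\|u_j-\hat u_j\|^2+2\varkappa^2k_j$. Let $d_j=u_j-\hat u_j$. Comparing with the sums that have one more or one fewer term, we get
\begin{equation}\label{min}
\tn{d_j}\lesssim\varkappa,\qquad(d_j,q_j)\ge\tfrac12\varkappa^2k_j.
\end{equation}
Moreover $\|d_0\|^2+2\varkappa^2k_0\le E$, and $d_{j+1}-d_j=p_j-q_{j+1}$ with
\[
p_j=-i\Pi\int_{I_j}e^{itH}\big[c(F(u)-F(\hat u))+1_{\Omega^c}\mathsf r+Sf\big]dt+O(N^{-10}).
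\]
Let $\|h\|_{\rm var}^2=\|h_0\|^2+\sup\sum_m\|h_{j_{m+1}}-h_{j_m}\|^2$, the supremum being over increasing sequences $(j_m)$. Put $B=E^{1/2}+\|d\|_{\rm var}$.

\smallskip\noindent{\bf Step 4. The increments.}
We claim that if $\max_j\tn{h_j}\lesssim\varkappa$ and $\|h\|_{\rm var}\lesssim B$, then
\begin{equation}\label{inc}
\Big|\sum_j(p_j,h_j)\Big|\la E^{\frac12}B+N^{-2a}B^2.
\end{equation}
Write $[h]_L=L|\Delta_Lh|+|D\Delta_Lh|+L^{-1}|H\Delta_Lh|$. By \eqref{ker},
\begin{equation}\label{pt}
[h]_L\lesssim\varkappa L^{\frac n2}\lesssim L^{1-a},\qquad N|h|+|Dh|+N^{-1}|Hh|\la N^{1-a}.
\end{equation}
With $\pi_mj=2^m\lfloor2^{-m}j\rfloor$, write $h_j=h_0+\sum_m(h_{\pi_mj}-h_{\pi_{m+1}j})$. Each of these $O(\log N)$ sequences is piecewise constant, and the squared norms of its values on the pieces add up to $O(B^2)$. Applying \eqref{smooth} on each piece gives
\begin{equation}\label{ls}
\|\jx^{-\theta}[h]_L\|_{L^2_{t,x}}\la L^{-\theta}B.
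\end{equation}
Let $X=L^{1-a}$. Use \eqref{hol} and \eqref{ls} on $|x|\le X$, and \eqref{pt} on $|x|>X$. By the choice of $\theta$,
\begin{equation}\label{Vh}
\iint V[h]_L\la X^{\theta-\beta}L^{-\theta}E^{\frac12}B+X^{-1}E\lesssim L^{a-1}E^{\frac12}B.
\end{equation}
With \eqref{pt} this gives $\iint V|Dh|^2\la E^{1/2}B$. By \eqref{uv} the same bound holds with $c|u|^2$ in place of $V$. All these estimates apply to $d$ and to $Sh$ as well.

Now
\[
|D(F(u)-F(\hat u))|\lesssim|u|^2|Dd|+|d|^2|Dd|+|u||d||Du|+|d|^2|Du|.
\]
Integrated against $c|Dh|$, the four terms give $\la E^{1/2}B$, $N^{-2a}B^2$, $N^{1-2a}E$ and $N^{-2a}E^{1/2}B$. The term $1_{\Omega^c}\mathsf r$ contributes $\la E$ to \eqref{inc}, by \eqref{cons} and \eqref{pt}.

It remains to bound $\int\langle f,H\Delta_Lh\rangle$, where we rename $Sh$ as $h$. Split $z=z_{\le L}+z_{>L}$. Both parts are $O(\jx^{-a})$, and $|Dz_{\le L}|+L|z_{>L}|\lesssim L^{1-a}$. We integrate by parts in the terms without $z_{>L}$. The term $\mathsf e$ gives $O(B)$, and the others give at most
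\[
C\iint\Big(L^{1-a}(V+\jx^{-a}|v|)+\jx^{-a}(1+c|v|)|Dv|\Big)[h]_L.
\]
Use $c|v|\le L^{1-a}+L^{a-1}V$ and $\int V|Dv|\le E$. Since $1-a\le\theta\le a$, \eqref{pt}--\eqref{Vh} bound this by $\la E^{1/2}B$. This proves \eqref{inc}.

\smallskip\noindent{\bf Step 5. Counting the corrections.}
Let $k=\sum k_j$. By \eqref{min},
\[
\|d_{j+1}\|^2-\|d_j\|^2\le2(d_{j+1}-d_j,d_{j+1})\le2(p_j,d_{j+1})-\varkappa^2k_{j+1}.
\]
Summing and using \eqref{inc}, we get $\varkappa^2k\la E^{1/2}B+N^{-2a}B^2$. Given $(j_m)$, put $h_j=d_{j_{m+1}}-d_{j_m}$ for $j_m\le j<j_{m+1}$, and $h_j=0$ for the other $j$. This sequence is allowed in \eqref{inc}, so
\[
\sum_m\|d_{j_{m+1}}-d_{j_m}\|^2=\sum_j(p_j-q_{j+1},h_j)\la E^{\frac12}B+N^{-2a}B^2+\varkappa^2k.
\]
For $N$ large we conclude that
\begin{equation}\label{mist}
B\la E^{\frac12},\qquad k\la\varkappa^{-2}E=N^{n-2+2a}E.
\end{equation}
The sequence $\hat u$ is determined by $J$ and by the list of the elements of $\mathcal D\cup\mathcal D'$ that were used, each with its step. So the set $\mathcal W$ of all sequences $\hat u$ arising from admissible pairs satisfies $\log\#\mathcal W\la N^{n-2+2a}E$. Its members satisfy $\|\hat u_j\|\la E^{1/2}$.

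\smallskip\noindent{\bf Step 6. The first integral in \eqref{key}.}
Normalize $\|\psi\|_\infty=N^{-1}$. Then $|D\psi|+N^{-1}|H\psi|\lesssim1$, $\tn{\psi_0}=N^{-n/2}$ and $\|\psi_0\|\lesssim N^{n/2}$. Summing the scheme gives
\begin{multline*}
-i\int_0^Te^{itH}cSF(v)=\hat u_J-\sum_j q_j\\-i\Pi\int_0^Te^{itH}\big[c(F(u)-F(\hat u))+1_{\Omega^c}\mathsf r\big]+O(N^{-8}).
\end{multline*}
We pair this with $H\psi_0$, and put $H\hat u_J$ in $\mathcal U$ for each $\hat u\in\mathcal W$. The $q_j$ contribute $O(k\varkappa N^{-n/2})\la N^{a-1}E$. By \eqref{cons}, $\mathsf r$ obeys the same bound.

Write $F(u)-F(\hat u)=Wd$ with $W=\int_0^1F'(u-\lambda d)d\lambda$. Then
\[
H(Wd)=WHd-\nabla W\cdot\nabla d-\dv((\nabla W)d).
\]
We have $c|W|\lesssim V+c|u-v|^2+|d|^2$ and $\|\nabla W\|_1\la E$. By \eqref{uv}, \eqref{pt}, \eqref{Vh} and \eqref{mist}, it follows that $|\int c\langle H(Wd),\psi\rangle|\la(N^{a-1}+N^{-a})E$. This suffices because $a>\frac12$.

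\smallskip\noindent{\bf Step 7. The second integral in \eqref{key}.}
We first show that
\begin{equation}\label{dlow}
\|\jx^{-a}d\|_2\la N^{a-1}E^{\frac12}.
\end{equation}
The blocks $L>N^{1/2}$ contribute $O(N^{-1/2}B)$. The sum of the others is pointwise $\la N^{-a-(n-2)/4}$, by \eqref{min}. Splitting at $|x|=X:=N^{(1-a)/(1+a)}\le N^{1/2}$, we bound its contribution by $\la N^{-a}X^{1-a}+X^{-1-a}B$. Since $(1-a)^2\le(2a-1)(1+a)$ for $a\ge\frac47$, \eqref{dlow} follows.

Let $S'=\chi_1(H/N^2)$, with $\chi_1$ real, supported in $[\frac12,5]$, and equal to $1$ near $[1,4]$. Then $S'\nabla\psi=\nabla\psi$ and $S'\nabla v=S'\nabla Sv$. Let $\mathsf T$ be the projection of $\mathbb C$ onto the disc of radius $N^\theta$. In the integral we make five successive replacements, each at a cost $\la N^{a-1}E$.
\begin{enumerate}
\item Replace $\nabla v$ by $S'\nabla v$. Here $\|[S',\zeta\tilde v]\nabla\bar v\|_1\lesssim N^{-1}\|\nabla(\zeta\tilde v)\|_2\|\nabla v\|_2\lesssim N^{-a}E$.
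\item Replace $S'\nabla v$ by $S'\nabla u$. By \eqref{duh} the cost is $O(N^{-1}E)$.
\item Replace $S'\nabla u$ by $S'\nabla\hat u$. As in \eqref{ls}, $\|\jx^{-\theta}S'\nabla d\|_{L^2_{t,x}}\la N^{-\theta}E^{1/2}$.
\item Replace the undifferentiated $v$ by $\mathsf Tv$. Here $|v-\mathsf Tv|\le N^{-\theta}|v|^2$.
\item Replace $\mathsf Tv$ by $\mathsf T\hat u$. Here we use \eqref{uv} and \eqref{dlow}.
\end{enumerate}
What remains is $\langle\psi_0,U\rangle$ or its conjugate, where $U=\Delta_NU$ depends only on $\hat u$, $\zeta$ and the choice of tildes. By \eqref{smooth}, $\|U\|_2\la N^\theta E^{1/2}N^{1-\theta}$. Adding these vectors to $\mathcal U$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}
Let $M=\Lambda^{n-2a}$ and $E=\Lambda^2M$. Almost surely, for all large $\Lambda$, all $N\ge\Lambda$ and all admissible $(v,T)$,
\begin{equation}\label{gain}
\Big|\int_0^Tc\langle F(v),H\xi_N\rangle\Big|+\Big|\int_0^T\!\!\int c\,\tilde z_{<N}\tilde v\,\nabla\bar v\cdot\nabla\tilde\xi_N\Big|\le N^{-\delta}E,
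\end{equation}
with some fixed $\delta>0$. If $\alpha>1$ this follows from $|D\xi_N|\la N^{1-\alpha}$. Otherwise condition on the blocks below $N$, and apply Proposition \ref{count} whenever $\zeta=\tilde z_{<N}$ satisfies its assumptions. By \eqref{z} it does so for large $\Lambda$. The variable $\langle\xi_N(0),U\rangle$ is subgaussian with parameter $O(N^{-\alpha-n/2}\|U\|_2)$. So, outside an event of probability $N^{-1}$,
\[
\max_{U\in\mathcal U}|\langle\xi_N(0),U\rangle|\la N^{1-\alpha-\frac n2}E^{\frac12}(N^{n-2+2a}E)^{\frac12}=N^{a-\alpha}E.
\]
Lemma \ref{lin} and the Borel--Cantelli lemma now give \eqref{gain}.

Let $z=z_{\le\bar N}$, $Y=Y_{\le\bar N}$, $\mathsf e=\mathsf e_{\le\bar N}$ and $v=w^{\bar N}-z$. Then $\LL v=cF(v)+f$ with $f$ as in \eqref{f}, and $\|z\|_\infty\le\Lambda^{-a}$. Below, $o(\cdot)$ refers to $\Lambda\to\infty$, uniformly in $\bar N$ and $T$. Since $v(0)=\sum_{N<\Lambda}\Delta_Nu_0$, Lemma \ref{lin} gives $\|v(0)\|_2^2=o(M)$ and $\|v(0)\|_{\HH^1}^2+\|v(0)\|_4^4=o(E)$. Suppose that \eqref{v}, $\|v\|_2^2\le M$ and $\|f\|_{L^2_{t,x}}^2\le M$ hold on $[0,T]$. By continuity it suffices to improve these three bounds by a factor $o(1)$.

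Lemma \ref{mor} applies with $b=C(|v|^2+|\mathsf e|^2)$. It gives
\[
\iint c|v|^{4+\frac2n}\lesssim\Lambda M^{1+\frac1n}=\Lambda^{-\frac{2a}n}E,
\]
so $(v,T)$ is admissible. As in \eqref{hol}, without the weight, $\|c|v|^2\|_{L^2_{t,x}}^2\lesssim M\Lambda^{2(n-a)/(n+1)}$. Since $a>\frac n{n+2}$, we get $\|f\|_{L^2_{t,x}}^2=o(M)$. The mass law then gives $\|v\|_2^2=o(M)$.

Let $P=\frac14|v|^4+\Re\bar zF(v)\ge\frac18|v|^4-2|z|^2|v|^2$, and let $\mathcal E=\frac12\|v\|_{\HH^1}^2+c\int P$. With $g=cF'(z)v-\mathsf e$, the equation gives
\[
\mathcal E'=\Re\langle Hv+cF(v)+cF'(v)z,-ig\rangle+c'\int P+c\Re\langle F(v),z_t\rangle,
\]
where $iz_t=Hz+cF(z)+\mathsf e$. Since $c'\le0$, we have $c'\int P\le CM$. By H\"older's and Sobolev's inequalities, the terms containing $\mathsf e$ integrate to $O(E^{3/4})$. The other terms without $H$ are $O(\Lambda^{-2a}E)$. By \eqref{Y}, $c|\langle F(v),HY\rangle|\lesssim\|DY\|_\infty E=o(E)$. By \eqref{gain}, $\sum_N\int c\langle F(v),H\xi_N\rangle=o(E)$.

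The only remaining term is
\[
c\langle F'(z)v,Hv\rangle=c\int(2v\nabla|z|^2+\bar v\nabla z^2)\cdot\nabla\bar v+O(\Lambda^{-2a}E).
\]
By \eqref{Y} and \eqref{z}, $\nabla z^2=2\sum_Nz_{<N}\nabla\xi_N+O(\Lambda^{1-2a})$, and similarly for $\nabla|z|^2$. So \eqref{gain} applies to this term too. Hence $\mathcal E\le o(E)$ on $[0,T]$, which improves \eqref{v}. \qed

\section{Proof of Theorem \ref{main} for $n=2,3$}\label{low}

Only Step 2 below uses $n\le3$. Let $\frac12<a<1$ and $1-a<\theta<\frac1q<\frac12$. Let $\frac2p+\frac nr=\frac n2$, where $p=2$ if $n=3,4$, and $p\ge4$ is a large finite number if $n=2$. For $I\subset[0,\frac\pi4]$ put $\|v\|_{\XX}=\|Dv\|_{L^\infty(I;L^2)\cap L^p(I;L^r)}$ and
\[
\|f\|_{\YY}=\inf_{f=f_1+f_2}\|Df_1\|_{L^1L^2+L^{p'}L^{r'}}+\|\jx^\theta f_2\|_{L^{q'}\HH^{1-\theta}}.
\]
The Strichartz estimates \cite{KT}, \eqref{dual} and the Christ--Kiselev lemma \cite{CK}, which applies since $q'<2$, give
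\begin{equation}\label{str}
\|v\|_{\XX}\lesssim\|v(t_0)\|_{\HH^1}+\|\LL v\|_{\YY},\qquad t_0\in I.
\end{equation}

\smallskip\noindent{\bf Step 1. Nonlinear estimates.}
If $|z_N|+N^{-1}|Dz_N|\le N^{-a}\omega_N$, interpolation gives
\[
\|\jx^\theta z_NG\|_{\HH^{1-\theta}}\lesssim N^{1-\theta-a}\|\jx^\theta G\|_2+N^{-a}\|\nabla G\|_2.
\]
For $G=\tilde z_K\tilde v$ with $K\le N$, this is $\lesssim(N^{1-\theta-a}+N^{1-2a})\|v\|_{\HH^1}$. For $G=v\tilde v$ we use $\|G\|_{L^\ell\HH^1}\lesssim\|v\|_{L^\infty\HH^1}\|v\|_\XX$, where $\ell=p,4,2$ for $n=2,3,4$. Summing, we obtain
\begin{equation}\label{nl1}
\begin{split}
\|F'(z)v\|_\YY&\lesssim|I|^{\frac1{q'}}\|z\|_{(a)}^2\|v\|_{L^\infty\HH^1},\\
\|F'(v)z\|_\YY&\lesssim|I|^{\frac1{q'}-\frac1\ell}\|z\|_{(a)}\|v\|_{L^\infty\HH^1}\|v\|_\XX.
\end{split}
\end{equation}
By H\"older's and Sobolev's inequalities,
\begin{equation}\label{nl2}
\|F(v)\|_\YY\lesssim\begin{cases}|I|^{1/p'}\|v\|_{L^\infty\HH^1}^3&\text{if }n=2,3,\\ \|v\|_{L^4L^8}^2\|v\|_{L^\infty\HH^1}\lesssim\|v\|_\XX^3&\text{if }n=4.\end{cases}
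\end{equation}
The multilinear versions have the same proofs. Suppose now that $\LL v_i=c(F(z_i+v_i)-F(z_i))-\mathsf e_i$ for $i=1,2$, with the same initial datum, and that $\|v_i\|_\XX+\|z_i\|_{(a)}\le B$. Split $[0,\frac\pi4)$ into $C(B)$ short intervals, on which the $L^4L^8$ norms are also small if $n=4$. Iterating \eqref{str} gives
\begin{equation}\label{stab}
\|v_1-v_2\|_\XX\le C(B)\big(\|z_1-z_2\|_{(a)}+\|\mathsf e_1-\mathsf e_2\|_\YY\big).
\end{equation}

\smallskip\noindent{\bf Step 2. Uniform bounds.}
Take $a$ as in \eqref{a} and fix $\Lambda$ as in Proposition \ref{energy}. Then $v^{\bar N}=w^{\bar N}-z_{\le\bar N}$ is bounded in $L^\infty\HH^1$. For $n=2,3$, \eqref{str}--\eqref{nl2} bound it in $\XX$ on intervals whose length does not depend on $\bar N$. Hence
\begin{equation}\label{unif}
\sup_{\bar N}\|v^{\bar N}\|_{\XX([0,\frac\pi4))}<\infty.
\end{equation}

\smallskip\noindent{\bf Step 3. Existence and scattering.}
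By \eqref{Y}, \eqref{z} and \eqref{stab}, $v^{\bar N}$ converges in $\XX$ to some $v$. Since $\LL v\in\YY$, we have $v\in\mathcal C([0,\frac\pi4];\HH^1)$. With $z=\sum_{N\ge\Lambda}z_N$, the function $w=z+v$ solves \eqref{lens}, and
\[
e^{itH}w(t)-u_0=-i\int_0^te^{i\tau H}c\Big(\sum_NF_N+F'(z)v+F'(v)z+F(v)\Big)d\tau.
\]
Let $0\le\sigma\le1$ with $\sigma<3\alpha-\frac n2=3s+n$. Apply \eqref{dual} and \eqref{FN} to the sum, with $\min(\theta,\sigma)$ in place of $\theta$. Apply \eqref{nl1} and \eqref{nl2} to the other terms. The right side then belongs to $\mathcal C([0,\frac\pi4];\HH^\sigma)$.

On $[\frac\pi4-\eta,\frac\pi4]$ we have $c\lesssim\eta^{n-2}$. So the integral over this interval is $O(\eta^\nu)$ in $\HH^\sigma$, with $\nu=n-2+\min(\frac1{p'},\frac1{q'}-\frac1\ell)$ if $n\le3$, and $\nu=2$ if $n=4$. We can take $a$ and $\frac1{q'}$ arbitrarily close to $\min(\alpha,1)$. The original time is comparable to $\eta^{-1}$, so \eqref{rates} follows.

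\smallskip\noindent{\bf Step 4. Uniqueness.}
The function $w-\xi$ is continuous in $L^2$ and in $L^\infty+L^4$, hence in $L^4$. This gives \eqref{class}. Let $w_1,w_2$ be two solutions in this class. On a compact time interval, each is the sum of a bounded function and a function that is arbitrarily small in $L^\infty L^4$. Apply the Strichartz estimates to $w_1-w_2$ with the pairs $(\infty,2)$ and $(\frac8n,4)$. This shows that $w_1=w_2$ on successive short intervals. \qed

\section{Proof of Theorem \ref{main} for $n=4$}

Only \eqref{unif} remains to be proved. As in \cite{BKTV}, we compare with the unperturbed equation. By \cite{RV}, $\dot H^1(\R^4)$ data give global solutions of \eqref{NLS} whose $L^4L^8$ norm is bounded in terms of the $\dot H^1$ norm of the datum. Let $v=v^{\bar N}$, so that $\|v\|_{L^\infty\HH^1}^2\le E$, and let $t_0<\frac\pi4$. Through the lens transform, the solution of
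\[
\LL y=cF(y),\qquad y(t_0)=v(t_0)
\]
exists on $[t_0,\frac\pi4)$ and satisfies $\|c^{1/2}y\|_{L^4L^8}\le C(E)$. Subdividing and using \eqref{str} and \eqref{nl2}, we get $\|y\|_\XX\le C(E)$.

Split $[t_0,t_0+\eta]\cap[0,\frac\pi4)$ into $C(E)$ intervals $[\tau_j,\tau_{j+1})$ on which $\|y\|_{L^4L^8}$ is small in terms of $E$. On each of them, \eqref{str}--\eqref{nl2} give for $d=v-y$
\[
\|d\|_\XX\le C\|d(\tau_j)\|_{\HH^1}+C(E)\big(\eta^{\frac12-\frac1q}+\|d\|_\XX^2+\|d\|_\XX^3\big).
\]
Since $d(t_0)=0$, continuity and induction on $j$ give $\|d\|_\XX\le1$ when $\eta=\eta(E)$ is small. This proves \eqref{unif}. \qed

\section{Optimality}

\begin{proof}[Proof of Theorem \ref{opt}]
Here $0<\alpha<\frac n3$. We work in the lens variables, with $0<T\le\frac\pi4$. Let $y=w-\xi\in L^\infty([0,T];L^2\cap L^4)$, and suppose that $y(T)\in\HH^\sigma$. By the equation and Lemma \ref{lin},
\[
\Big|\int_0^Tc\langle F(w),\xi_N\rangle\Big|=|\langle y(T),\xi_N(T)\rangle|\la N^{\frac n2-\alpha-\sigma}.
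\]
Since $|F(w)-F(\xi)|\lesssim|y|^3+|\xi|^2|y|$, replacing $w$ by $\xi$ on the left costs $\la N^{-\alpha}+N^{\frac n2-3\alpha}$.

The monotonicity of $F$ gives
\[
\Re\langle F(\xi),\xi_N\rangle\ge\tfrac14\|\xi_N\|_4^4+\Re\langle F(\xi-\xi_N),\xi_N\rangle.
\]
The function $\xi-\xi_N$ is independent of $\xi_N$. So the last term has $L^2(\mathbb P)$ norm $\lesssim N^{-\alpha-n/2}(\EE\|\Delta_NF(\xi-\xi_N)\|_2^2)^{1/2}\la N^{-\alpha}$. Hence its $L^1(0,\frac\pi4)$ norm is almost surely $\la N^{-\alpha}$.

By the law of large numbers, $\|\xi_N\|_2^2\gtrsim N^{n-2\alpha}$ for large $N$. Since $\|x\xi_N\|_2\le2N\|\xi_N\|_2$, we get $\|\xi_N\|_4^4\gtrsim N^{n-4\alpha}$. This dominates the errors above because $\alpha<\frac n3$. Therefore $n-4\alpha\le\frac n2-\alpha-\sigma$, that is, $\sigma\le3s+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Here $\alpha>1$, and we can choose $m$ with
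\[
\tfrac{n-2}3<m<\min\big(1,\alpha-\tfrac12,3\alpha-\tfrac n2-1\big).
\]
We use Section \ref{low} with $\frac12<a<\min(1,\alpha-m)$. The function $v=w-\xi$ belongs to $\XX$. For $y=(y_1,y_2)\in\R^{2n}$ with $|y|\le1$, let $T_y=e^{-itH}e^{iy_1\cdot x+y_2\cdot\nabla}e^{itH}$. At each time this is a phase space translation by a vector of length $|y|$, and it commutes with $\LL$ and with $F$. By Lemma \ref{lin}, $T_y-1$ gains a factor $\min(1,N|y|)$ in \eqref{z}, taken with $z_N=\xi_N$ and $\Lambda=1$. Hence
\[
\|T_y\xi-\xi\|_{(a)}+\|(T_y-1)F(\xi)\|_\YY\lesssim|y|^m.
\]
By \eqref{stab}, $\|T_yv-v\|_{L^\infty\HH^1}\lesssim|y|^m$. So $v\in\mathcal C([0,\frac\pi4];\HH^{(n+1)/3})$, and the Sobolev embedding gives $F(v)\in\mathcal C([0,\frac\pi4];\HH^1)$.

The functions $\xi$ and $D\xi$ are continuous in $L^\infty$, and $F(\xi)$ is continuous in $\HH^1$ by \eqref{FN}. Thus $F(w)\in\mathcal C([0,\frac\pi4];\HH^1)$. In \eqref{lens} we have $\frac\pi4-\tau=\frac1{4t}(1+o(1))$, so Duhamel's formula yields
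\[
\lim_{t\to\infty}t^{n-1}\|R(t)-r_0^+\|_{\HH^1}=\frac{2^{-n}}{n-1}\big\|F\big(w(\tfrac\pi4)\big)\big\|_{\HH^1}.
\]
If $w(\frac\pi4)=0$, then $\xi(\frac\pi4)=-v(\frac\pi4)\in\HH^1$. So $u_0\in\HH^1$, and conservation of mass gives $u_0=0$.
\end{proof}

\end{document}
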